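# Edge cover by random walk: a proof by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Winkler proved that a random walk on a network of total length $m$ traverses every edge in a prescribed direction, and returns to its start, in expected time at most $2m^2$. If both directions are required, the bound is $3m^2$. We give a short, self-contained proof of both bounds. It rests on a union bound and on the fact that a closed walk enters each vertex as often as it leaves it. The proof also identifies all cases of equality.

## 1. The theorem

Let $G$ be a finite connected graph with at least one edge. Loops and parallel edges are allowed. Each edge $e$ has a length $\ell(e)>0$, and $m=\sum_e\ell(e)$. Each edge, including each loop, gives two opposite *arcs* of that length.

The random walk $X_0,X_1,\dots$ starts at a vertex $r$. Step $n$ takes it from $X_n$ to $X_{n+1}$ along an arc $A_n$. At a vertex $v$ it chooses the outgoing arc $a$ with probability
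$$
\frac{1}{c_v\,\ell(a)},\qquad\text{where } c_v=\sum_{b\text{ leaving }v}\frac1{\ell(b)}.
$$

"Time $n$" will always refer to the number of steps taken. Steps also have *durations*, defined in either of the two ways used in [GW].

- In the *$\ell^2$ model*, step $n$ lasts $\ell(A_n)^2$.
- In the *Brownian model*, a standard Brownian particle starts at the centre of the star whose legs are the arcs leaving $X_n$. The step ends when the particle reaches the end of a leg, and that leg is $A_n$.

Unit lengths in the $\ell^2$ model give simple random walk on a graph with $m$ edges.

**Theorem** (Georgakopoulos and Winkler [GW, Theorem 4.1]). *In either model, and for every $r$, the expected duration of the walk until it is back at $r$ having traversed*

1. *every edge is at most $2m^2$;*
2. *every edge in both directions is at most $3m^2$;*
3. *every edge in a direction prescribed in advance is at most $2m^2$.*

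### Previous work

These bounds are tight. They improved Zuckerman's bound of $22m^2$ for simple random walk (see [Z] and the account in [GW]). The only proof of the sharp bounds that I know is the one in [GW], which has two stages.

The first stage computes the mean durations of several refined kinds of commute between two vertices. It uses the commute-time formula of Chandra et al. [CRRST], an electrical calculation of exit probabilities, and Wald's identity. The second stage adapts the spanning-tree argument of [AKLLR]. It fixes a tour that uses every arc once, cuts the random walk into epochs that follow this tour, and glues pairs of epochs into commutes.

### What is new

The proof below dispenses with both stages. Each arc gets an interval of time in which it is traversed exactly once, and these intervals may overlap. They cover all visits to $r$ before the task is complete, so a union bound replaces the tour and the gluing. The constant $3$ comes from inclusion–exclusion for two intervals. No effective resistance, commute time or hitting probability is computed.

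Two ingredients are classical. The lemma in Section 2 is a form of the occupation identity [AF, Proposition 2.3], and its short proof is included. Measuring a cover-and-return time by the number of visits to the root was used for trees by Aldous [A] and by Feige and Zeitouni [FZ].

## 2. The proof

Call a random interval of integers $I=[S,T)$ a *round trip* if $S\le T$ are stopping times of finite mean and $X_S=X_T$. Put
$$
\lambda(I)=\frac1{c_r}\,\mathbb E\,\#\{n\in I: X_n=r\}.
$$
All stopping times used below have finite mean, because each is at most the time needed to traverse every arc of the finite graph $G$ and then visit every vertex.

**Lemma.** *During a round trip $I$, the expected number of traversals of each arc $a$ is $\lambda(I)/\ell(a)$.*

*Proof.* Let $h(v)=c_v^{-1}\,\mathbb E\,\#\{n\in I:X_n=v\}$. Whether $n\in I$ is known before step $n$ is taken. Hence an arc $a$ leaving $v$ is traversed $h(v)/\ell(a)$ times in expectation. A closed walk leaves $v$ as often as it enters $v$, so
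$$
\sum_{a\text{ leaving }v}\frac{h(v)-h(\text{head of }a)}{\ell(a)}=0 .
$$
Thus if $h$ attains its maximum at $v$, it also does so at every neighbour of $v$. Since $G$ is connected, $h$ is constant, equal to $h(r)=\lambda(I)$. ∎

*Proof of the theorem.* Part 1 follows from part 3. In parts 2 and 3, every edge has at least one *required* arc. Let $\tau$ be the first time at which the walk is at $r$ and has traversed all required arcs. Then $[0,\tau)$ is a round trip.

**Step 1: one edge.** Let $e$ be an edge with arcs $a$ and $b$. Let $S_e$ be the first time the walk is at an end of $e$, and call that end $x$. Let $T_a$ be the first time at which the walk is at $x$ and has traversed $a$. Then $I_a=[S_e,T_a)$ is a round trip. Define $I_b$ in the same way.

Between two traversals of $a$ the walk is at both the head and the tail of $a$, and one of these is $x$. So $I_a$ contains exactly one traversal of $a$, and likewise $I_b$ contains exactly one of $b$. By the lemma,
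$$
\lambda(I_a)=\lambda(I_b)=\ell(e). \tag{1}
$$
The shorter of the two intervals, $I_a\cap I_b=[S_e,\min(T_a,T_b))$, is also a round trip. It contains at least one traversal of $a$ or $b$, so the lemma gives $2\lambda(I_a\cap I_b)/\ell(e)\ge1$. Hence
$$
\lambda(I_a\cup I_b)=\lambda(I_a)+\lambda(I_b)-\lambda(I_a\cap I_b)\le\tfrac32\,\ell(e). \tag{2}
$$

**Step 2: the union bound.** Let $J_e$ be the union of the intervals $I_a$ over the required arcs $a$ of $e$.

Suppose that $n<\tau$ and $X_n=r$. Then some required arc is untraversed at time $n$. We can choose such an arc $a$ with an end that has already been visited. This is clear if all vertices have been visited. Otherwise, take a required arc of an edge joining a visited vertex to an unvisited one.

For this arc, $n\in I_a$. So every visit to $r$ in $[0,\tau)$ lies in some $J_e$, and
$$
\lambda([0,\tau))\le\sum_e\lambda(J_e). \tag{3}
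$$
By (1) and (2), the right side equals $m$ in part 3 and is at most $\frac32m$ in part 2.

**Step 3: duration.** By the lemma, the expected duration in the $\ell^2$ model is
$$
\mathbb E\sum_{n<\tau}\ell(A_n)^2=\sum_{\text{arcs }a}\ell(a)^2\,\frac{\lambda([0,\tau))}{\ell(a)}=2m\,\lambda([0,\tau)).
$$
This is at most $2m^2$ in part 3 and at most $3m^2$ in part 2.

The Brownian model gives the same expectation. The particle's distance $\rho_t$ from the centre of the star is a reflected Brownian motion (see [BPY]), so $\rho_t^2-t$ is a martingale. During step $n$ this distance is bounded, and it ends at $\ell(A_n)$. By optional stopping, the duration of step $n$ has the same conditional mean as $\ell(A_n)^2$, given the earlier steps. Those steps determine whether $n<\tau$, so we may sum over $n<\tau$. ∎

## 3. A by-product: the cases of equality

The proof of the theorem is now complete. In [GW], the path and the single loop are given as examples showing that the bounds are tight. Since (2) and (3) are the only inequalities used for parts 2 and 3, we can find all such examples.

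**Proposition.** *Equality holds*

- *in part 1 if and only if $G$ is a path with $r$ as an end;*
- *in part 2 if and only if $G$ is a single loop;*
- *in part 3, whatever the prescribed directions, if and only if $G$ is a path starting at $r$ (possibly with no edges), together with at most one loop at its last vertex.*

*Proof.* We first show that (3) is an equality exactly for the graphs listed under part 3.

Suppose that (3) is an equality. Then almost surely no visit to $r$ lies in two of the sets $J_e$. Let $P$ be a path starting at $r$. With positive probability the walk begins by following $P$ and coming straight back. The resulting visit to $r$ lies in $J_e$ for every edge $e$ outside $P$ that has an end on $P$. So there is at most one such edge.

Apply this to a longest path $P$ from $r$ and to all its initial segments. At most one edge outside $P$ meets $P$, and it can do so only at the last vertex. By maximality of $P$, that edge is a loop. As $G$ is connected, it has the stated form.

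Conversely, let $G$ have this form and let $X_n=r$. The visited vertices form an initial segment of the path. Each edge of that segment has been crossed away from $r$ and then back, so its set $J_e$ ends before $n$. The only other edge with a visited end is the next edge of the path, or the loop. Its set $J_e$ contains $n$ only if it has an untraversed required arc, in which case $n<\tau$. So each visit to $r$ before $\tau$ is counted exactly once on the right of (3), and no later visit is counted. This settles part 3.

For part 2 we also need equality in (2) for every edge $e$. That is, $I_a\cap I_b$ must almost surely contain exactly one traversal of $e$. This holds if $e$ is a loop. It fails otherwise, since the walk may cross $e$ at time $S_e$ and immediately cross back. Only the single loop remains.

Equality in part 1 forces equality in part 3, so $G$ has the form above. Without the loop, the two tasks end at the same time. With the loop, the task in part 1 ends strictly earlier with positive probability, because the walk may traverse the loop only in the wrong direction and then return to $r$. ∎

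**Remark.** The overlap of $I_a$ and $I_b$ is what improves $4m^2$ to $3m^2$, and it is a delicate point for a proof that follows a tour. In the arXiv version of [GW], the epochs for part 2 wait for a fresh traversal of each arc in turn. Read literally, on a single loop of length $1$ they take $2+2=4$ steps in expectation rather than $3$. That argument therefore needs an adjustment that credits traversals made out of turn. In the proof above, (2) accounts for them.
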